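\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\e}{\epsilon}
\begin{document}
\title[Gaussian lower bounds for caloric functions]{A short proof of the Gaussian lower bounds\\ for caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of the theorem of Escauriaza, Kenig, Ponce and Vega, which bounds from below the decay at $t=0$ of solutions of $|\Delta u+\partial_tu|\le M(|u|+|\nabla u|)$ with Gaussian growth. It consists in differentiating one quadratic form and estimating one Gaussian tail. The same two steps cover the half-space, including the backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}
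The following question goes back to E.M. Landis and O.A. Oleinik \cite{lo}:

\medskip
{\it Can a nonzero bounded solution of a uniformly parabolic equation in a layer decay like $e^{-|x|^{2+\e}}$, $\e>0$, at the final time?}
\medskip

L. Escauriaza, C.E. Kenig, G. Ponce and L. Vega \cite{ekpv} showed that it cannot, for the heat operator with bounded lower order terms. We reverse time, as they do, write $P=\Delta+\partial_t$ and prove their theorem in a slightly stronger form.

\begin{theorem}\label{T:1}
Let $u$ satisfy
\begin{equation}\label{E:1}
|Pu|\le M\left(|u|+|\nabla u|\right)\quad\text{and}\quad |u(x,t)|\le Me^{M|x|^2}
\end{equation}
in $\Rn\times[0,T]$.
\begin{itemize}
\item Unless $u\equiv0$, there is $N>0$ such that
\begin{equation}\label{E:main}
\|u(\,\cdot\,,0)\|_{L^2(B_{\e R}(y))}\ge \e^{NR^2}\quad\text{for}\ R\ge1,\ |y|\le R,\ 0<\e\le\tfrac12 .
\end{equation}
In particular, for $|y|\ge2$,
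\begin{equation}\label{E:two}
\begin{split}
\|u(\,\cdot\,,0)\|_{L^2(B_{|y|/2}(y))}&\ge e^{-N|y|^2},\\
\|u(\,\cdot\,,0)\|_{L^2(B_1(y))}&\ge e^{-N|y|^2\log|y|}.
\end{split}
\end{equation}
\item If $e^{k|x|^2}u(x,0)$ is bounded for every $k\ge1$, then $u\equiv0$.
\end{itemize}
\end{theorem}

By $B_r(y)$ we mean the open ball with center $y$ and radius $r$. Theorem 1 of \cite{ekpv} consists of the second item and of \eqref{E:two}, the latter for large $|y|$ and under the hypothesis that $u(\,\cdot\,,0)\not\equiv0$ in $B_1(0)$.

The same paper treats the half-space $\Rn_+=\{x_n>0\}$, relying on the following theorem of Escauriaza, G. Seregin and V. \v Sver\'ak \cite{ess}:

\medskip
{\it A solution of \eqref{E:1} in $\Rn_+\times[0,T]$ which is zero at $t=0$ is zero at all times, whatever its behavior on $x_n=0$.}
\medskip

Our argument also gives the next statement, which contains both this theorem and \cite[Theorem 2]{ekpv}. Here $e_n$ is the last coordinate vector.

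\begin{theorem}\label{T:2}
Let $u$ satisfy \eqref{E:1} in $\Rn_+\times[0,T]$.
\begin{itemize}
\item Unless $u\equiv0$, there is $N>0$ such that
\[
\|u(\,\cdot\,,0)\|_{L^2(B_{\e R}(Re_n))}\ge \e^{NR^2}\quad\text{for}\ R\ge N,\ 0<\e\le\tfrac12 .
\]
\item If $e^{k|x|^2}u(x,0)$ is bounded in $\Rn_+$ for every $k\ge1$, then $u\equiv0$.
\end{itemize}
\end{theorem}

There are two proofs of the whole-space result in \cite{ekpv}, written out for bounded $u$. Both dilate around $y$, cut off, and control the resulting errors by a lemma which carries mass from $t=0$ to positive times. A Carleman inequality in the first proof, and Poon's monotonicity formula \cite{p} in the second, then bound the frequency of $u(\,\cdot\,,0)$. A Hardy-type inequality turns that bound into a doubling property \cite{efv}, which is iterated. To conclude that $u\equiv0$, two further theorems are invoked: space-like unique continuation \cite{av,f} and backward uniqueness. The extensions to variable coefficients \cite{n,wz} require additional Carleman inequalities, and the recent one to singular potentials \cite{abg} follows the scheme of the first proof.

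The point of this note is that no bound on the frequency is needed. We work in a fixed layer and bound from below the Gaussian means of $|u(\,\cdot\,,0)|^2$ directly, starting from any one point $(x_0,t_0)$, with $t_0>0$ small, where $u\ne0$. Discarding the tail of the Gaussian then gives \eqref{E:main}. Thus the proof of Theorem \ref{T:1} has no cutoff errors, propagation of mass, Hardy inequality or doubling. Since nothing is assumed about $u(\,\cdot\,,0)$, unique continuation and backward uniqueness for \eqref{E:1} become consequences of the estimate. The Gaussian growth is covered throughout.

Theorem \ref{T:1} is proved in section \ref{S:2}. In section \ref{S:3} we obtain Theorem \ref{T:2} from the same two lemmas, by tuning one parameter. The second, anisotropic, Carleman inequality of \cite{ess} is not used.

Solutions are understood to be continuous up to $t=0$ and $t=T$, with $\nabla u$, $D^2u$ and $\partial_tu$ locally square integrable in the open layer. We take them real; for complex solutions, use the real part of the inner product below. The only result we quote is the classical interior estimate \cite[Chapters III and IV]{lsu}: if $u$ is bounded and $|Pu|\le |u|+|\nabla u|$ in $Q'=B_{2r}(x)\times(0,2)$, and $Q=B_r(x)\times[0,1]$, then
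\begin{equation}\label{E:interior}
\|(u,\nabla u)\|_{C^{1/4}(Q)}+\|(D^2u,\partial_tu)\|_{L^2(Q)}\le C(n,r)\|u\|_{L^\infty(Q')},
\end{equation}
where $C^{1/4}$ is the usual H\"older space in the variables $(x,t)$.

\section{Proof of Theorem \ref{T:1}}\label{S:2}
We need two lemmas. The first compares the Gaussian means of a solution at different times, and the second passes from Gaussian means to balls.

Call $v$ \emph{admissible} if $v$ and $\nabla v$ are continuous in $\Rn\times[0,1]$,
\[
|v|^2+|\nabla v|^2\le 2^{-n}e^{|x|^2/32}\quad\text{and}\quad
\int_0^1\!\!\int\left(|D^2v|^2+|\partial_tv|^2\right)e^{-|x|^2/16}\,dx\,dt<\infty .
\]
Let $G(x,s)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. For $0<s\le1$ we have $|x|^2/32\le|y|^2+|x-y|^2/16s$, and therefore
\begin{equation}\label{E:gauss}
\int 2^{-n}e^{|x|^2/32}\,e^{|x-y|^2/8s}\,G(x-y,s)\,dx\le e^{|y|^2}.
\end{equation}
Given $y\in\Rn$ and $0<a<1$, the Gaussian means of a function or vector field $h$ are
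\[
H_h(s)=\int|h(x,s-a)|^2\,G(x-y,s)\,dx,\qquad a\le s\le1 .
\]
Note that $H_h(a)$ involves only $h(\,\cdot\,,0)$. Finally, set $\s(s)=se^{1-s}$. This function increases from $0$ to $1$ on $[0,1]$, and $\s(s)\ge s$ there.

\begin{lemma}\label{L:means}
Let $v$ be admissible and $|Pv|^2\le|v|^2+|\nabla v|^2+g^2$. Then, for all $k\ge2$, $y\in\Rn$ and $0<a<1$,
\[
\int_a^1\s^{-k}H_v\,ds\le 4a^{-k}H_v(a)+4e^{|y|^2}+2\int_a^1\s^{-k}H_g\,ds .
\]
\end{lemma}

The function $g$ will be zero until section \ref{S:3}. Lemma \ref{L:means} is a variant of the Carleman inequalities in \cite{ef,f,ess} and \cite[Lemma 4]{ekpv}. The shift $a$ and weights like $\s$ come from those works, and parameters of size $k\sim|y|^2$ appear in \cite{ekpv} and \cite[\S2.1]{n}. We prove it by a Hilbert space computation of the type found in \cite{an}, carried out in similarity variables as in \cite{c,ck}. Where Poon \cite{p} differentiates the quotient $2sH_{\nabla v}/H_v$, we differentiate a linear combination of its numerator and denominator.

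\begin{proof}
The substitution $x=y+\sqrt{2s}\,z$, $t=s-a$ turns $G(x-y,s)\,dx$ into the fixed measure $d\gamma=(2\pi)^{-n/2}e^{-|z|^2/2}\,dz$. Let $w(z,s)$ and $f(z,s)$ be the functions $v$ and $Pv$ in the new variables. By the chain rule,
\[
2s\,\partial_sw=Lw+2sf,\qquad L=-\Delta_z+z\cdot\nabla_z .
\]
We take norms and inner products in $L^2(\gamma)$. There $L$ is symmetric, because $(Lw_1,w_2)=(\nabla w_1,\nabla w_2)$. Put $\kappa=k(1-s)$, $S=L-\kappa$ and
\[
E(s)=(Sw,w)=2sH_{\nabla v}-\kappa H_v .
\]
Then
\begin{equation}\label{E:identity}
\dot E=2(Sw,\partial_sw)+kH_v=\tfrac1s\|Sw\|^2+2(Sw,f)+\tfrac\kappa sE+kH_v .
\end{equation}
This is immediate for smooth $v$ of compact support. In general, approximate $v$, $\nabla v$, $D^2v$ and $\partial_tv$ in $L^2(e^{-|x|^2/16}dx\,dt)$ by truncating and mollifying $v$. Since $(1+|x|^2)G(x-y,s)\le C_{a,y}\,e^{-|x|^2/16}$, both $E$ and the right side of \eqref{E:identity} converge in $L^1(a,1)$. So the continuous function $E$ is absolutely continuous, and \eqref{E:identity} holds almost everywhere.

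Completing the square gives $\frac1s\|Sw\|^2+2(Sw,f)\ge-s\|f\|^2$. By hypothesis, and because $s+\kappa/2\le k/2$,
\[
s\|f\|^2\le sH_{\nabla v}+sH_v+H_g\le\tfrac12E+\tfrac k2H_v+H_g .
\]
Hence $\dot E\ge(\frac\kappa s-\frac12)E+\frac k2H_v-H_g$. As $\kappa/s=k\dot\s/\s$, this says that
\[
\frac d{ds}\left(e^{s/2}\s^{-k}E\right)\ge e^{s/2}\s^{-k}\left(\tfrac k2H_v-H_g\right).
\]
Integrate over $[a,1]$, where $1\le e^{s/2}\le2$. At the endpoints, $-E(a)\le kH_v(a)$ and, by \eqref{E:gauss}, $E(1)=2H_{\nabla v}(1)\le2e^{|y|^2}$. Division by $k/2\ge1$ gives the lemma.
\end{proof}

The next lemma splits a Gaussian mean into a ball and a tail, and chooses $a$ to make the tail negligible. This device is familiar from observation estimates for the heat equation; see \cite{bp} and \cite[\S2.1]{ph}.

\begin{lemma}\label{L:tail}
Let $v$ be admissible, $\lambda>0$, $0<\delta<1$, $R\ge1$ and $|y|\le R$. If
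\begin{equation}\label{E:lower}
\int|v(x,0)|^2\,G(x-y,a)\,dx\ge a^{\lambda R^2}\quad\text{for}\ 0<a\le\delta ,
\end{equation}
then $\|v(\,\cdot\,,0)\|_{L^2(B_{\e R}(y))}\ge\e^{NR^2}$ for $0<\e\le\frac12$, with $N=N(n,\lambda,\delta)$.
\end{lemma}

\begin{proof}
Fix $m\ge4$ so large that $2^{-m}\le\delta$ and $e^{1-1/(8\sqrt a)}\le a^\lambda/2$ for $0<a\le2^{-m}$. Take $a=\e^m$, so that $\e^2\ge\sqrt a$. By \eqref{E:gauss}, the region $|x-y|\ge\e R$ contributes to the integral in \eqref{E:lower} at most
\[
e^{R^2-\e^2R^2/8a}\le\left(e^{1-1/(8\sqrt a)}\right)^{R^2}\le\tfrac12a^{\lambda R^2}.
\]
Since $G(\,\cdot\,,a)\le a^{-n/2}$, it follows that $\|v(\,\cdot\,,0)\|^2_{L^2(B_{\e R}(y))}\ge\frac12a^{n/2+\lambda R^2}$. We can take $N=m(n+\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $u\not\equiv0$, and let $t_*<T$ be the infimum of the times at which $u(\,\cdot\,,t)\not\equiv0$. It is enough to prove \eqref{E:main} when $t_*=0$. Indeed, that case applied to $u(x,t+t_*)$ shows that $u(\,\cdot\,,t_*)\not\equiv0$, and continuity then forces $t_*=0$.

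If \eqref{E:main} holds for $cu(\ell x,\ell^2t)$, where $c>0$ and $0<\ell\le1$, then it holds for $u$ with another $N$. Taking $\ell$ small, we may therefore assume that
\begin{equation}\label{E:normal}
|Pu|^2\le|u|^2+|\nabla u|^2\quad\text{and}\quad|u|\le Me^{|x|^2/100}\quad\text{for}\ 0\le t\le2 .
\end{equation}
For $r=1$, the right side of \eqref{E:interior} is now at most $Ce^{|x|^2/64}$. So $v=cu$ is admissible when $c$ is small.

Since $t_*=0$, there is a point $(x_0,t_0)$ with $0<t_0<1$ at which $v\ne0$. Choose $0<\delta<\min(t_0,1-t_0)$ such that $|v|\ge\delta$ in $B_\delta(x_0)\times[t_0-\delta,t_0+\delta]$. Then
\begin{equation}\label{E:point}
H_v(s)\ge\delta^2\int_{B_\delta(x_0)}G(x-y,s)\,dx\quad\text{for}\ 0<a\le\delta,\ t_0\le s\le t_0+\delta .
\end{equation}
If $R\ge1$ and $|y|\le R$, the right side is at least $e^{-CR^2}$, with $C=C(n,x_0,\delta)$. On the same interval, $\s\le q=\s(t_0+\delta)<1$. Lemma \ref{L:means} with $g=0$ gives
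\[
\delta\,q^{-k}e^{-CR^2}\le4a^{-k}H_v(a)+4e^{R^2}.
\]
Take $k=\lambda R^2$, where $\lambda\ge2$ is fixed so that $q^{-\lambda}\ge8e^{C+1}/\delta$. The left side is then at least $8e^{R^2}$, whence $H_v(a)\ge a^{\lambda R^2}$ for $0<a\le\delta$. This is \eqref{E:lower}, and Lemma \ref{L:tail} yields \eqref{E:main}.

The choices $R=|y|$ and $\e=1/2$ or $\e=1/|y|$ give \eqref{E:two}. Finally, if $e^{k|x|^2}u(x,0)$ is bounded, then
\[
\|u(\,\cdot\,,0)\|_{L^2(B_{|y|/2}(y))}\le C_k|y|^{n/2}e^{-k|y|^2/4}.
\]
For $k>4N$ and large $|y|$ this contradicts \eqref{E:two}, which proves the second item.
\end{proof}

The constant is also uniform, as in the proofs of \cite{ekpv}. If $\|u(\,\cdot\,,0)\|_{L^2(B_1(0))}\ge\theta>0$, the H\"older bound in \eqref{E:interior} lets us take $|x_0|\le1/\ell$ and $t_0=2\delta$, with $\delta$ depending only on $n$, $M$, $T$ and $\theta$. Then $N$ depends only on these four numbers.

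\section{Proof of Theorem \ref{T:2}}\label{S:3}
In the half-space we cut off once, near the boundary. Seen from a distant center $Re_n$, the point $x_0$ is closer than the support of the error. At equal times its Gaussian weight is therefore larger, by a factor exponential in $R$. We choose $k$ so that the weighted bound for the error peaks exactly at $s=t_0$.

\begin{proof}[Proof of Theorem \ref{T:2}]
As in section \ref{S:2}, the second item follows from the first, and we may assume that $t_*=0$ and that \eqref{E:normal} holds in $\Rn_+$. Choose $(x_0,t_0)$ with $0<t_0<e^{-3}$ and $u(x_0,t_0)\ne0$, and write $x_0\cdot e_n=3d>0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,d/2]$ and $\chi=1$ on $[d,\infty)$. Set
\[
v=c\,\chi(x_n)u,\qquad g=|Pv|\,\mathbf 1_{\{x_n\le d\}},
\]
both extended by zero to $\Rn$. Then $|Pv|^2\le|v|^2+|\nabla v|^2+g^2$. By \eqref{E:normal} and \eqref{E:interior} with $r=d/8$, we can fix $c>0$ so small that $v$ is admissible and $g^2\le2^{-n}e^{|x|^2/32}$ for $0\le t\le1$. Choose $\delta\le d$ as before, so that \eqref{E:point} holds.

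Let $0<a\le\delta$, $y=Re_n$ and $\rho=R-d\ge\max(d,1/\delta)$. The constants $C$ below do not depend on $a$ or $R$. We have
\[
G(x-y,s)=G(x-de_n,s)\,e^{-\rho^2/4s}\,e^{\rho(x_n-d)/2s}.
\]
For $s\le1$, the last factor is at most $1$ on the support of $g$ and at least $e^{\rho d/2}$ on $B_\delta(x_0)$. Thus \eqref{E:gauss} and \eqref{E:point} give
\begin{equation}\label{E:gain}
\begin{aligned}
H_g(s)&\le Ce^{-\rho^2/4s}&&\text{for}\ a\le s\le1,\\
H_v(s)&\ge C^{-1}e^{\rho d/2}e^{-\rho^2/4s}&&\text{for}\ t_0\le s\le t_0+\delta .
\end{aligned}
\end{equation}

Take $k=\lambda\rho^2$ with $\lambda=1/(4t_0(1-t_0))>4$. Then $\s^{-k}e^{-\rho^2/4s}=e^{\rho^2\varphi(s)}$, where
\[
\varphi(s)=-\lambda\log\s(s)-\frac1{4s},\qquad s^2\dot\varphi(s)=\lambda\left[t_0(1-t_0)-s(1-s)\right].
\]
The maximum of $\varphi$ on $(0,1]$ is therefore attained at $t_0$ or at $1$. It is attained at $t_0$, because $\varphi(1)=-1/4$ and
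\[
\mu=\varphi(t_0)=\lambda\left[\log(1/t_0)-2(1-t_0)\right]\ge\lambda>4 .
\]
Moreover, $\dot\varphi(t_0)=0$ implies that $\rho^2\varphi\ge\mu\rho^2-C$ on $[t_0,t_0+1/\rho]$, and $|y|^2\le4\rho^2\le\mu\rho^2$. Inserting these facts and \eqref{E:gain} in Lemma \ref{L:means}, we get
\[
C^{-1}\rho^{-1}e^{\rho d/2}\,e^{\mu\rho^2}\le4a^{-k}H_v(a)+Ce^{\mu\rho^2}.
\]
When $R$ is large, independently of $a$, the left side exceeds the last term by at least $4$. Hence $H_v(a)\ge a^k\ge a^{\lambda R^2}$ for $0<a\le\delta$. Since $|v|\le c|u|$ in $\Rn_+$, Lemma \ref{L:tail} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{an} S. Agmon, L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{av} G. Alessandrini, S. Vessella, \emph{Remark on the strong unique continuation property for parabolic operators}, Proc. Amer. Math. Soc. \textbf{132} (2004), 499--501.

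\bibitem{abg} V. Arya, A. Banerjee, N. Garofalo, \emph{Quantitative uniqueness for parabolic equations with singular potentials}, arXiv:2612.19750.

\bibitem{bp} C. Bardos, K.D. Phung, \emph{Observation estimate for kinetic transport equations by diffusion approximation}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 640--664.

\bibitem{ck} G. Camliyurt, I. Kukavica, \emph{Quantitative unique continuation for a parabolic equation}, arXiv:1711.06730.

\bibitem{c} X.-Y. Chen, \emph{A strong unique continuation theorem for parabolic equations}, Math. Ann. \textbf{311} (1998), 603--630.

\bibitem{ef} L. Escauriaza, F.J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. \textbf{41} (2003), 35--60.

\bibitem{efv} L. Escauriaza, F.J. Fern\'andez, S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. \textbf{85} (2006), 205--223.

\bibitem{ekpv} L. Escauriaza, C.E. Kenig, G. Ponce, L. Vega, \emph{Decay at infinity of caloric functions within characteristic hyperplanes}, Math. Res. Lett. \textbf{13} (2006), 441--453.

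\bibitem{ess} L. Escauriaza, G. Seregin, V. \v Sver\'ak, \emph{Backward uniqueness for the heat operator in half-space}, Algebra i Analiz \textbf{15} (2003), no. 1, 201--214.

\bibitem{f} F.J. Fern\'andez, \emph{Unique continuation for parabolic operators II}, Comm. Partial Differential Equations \textbf{28} (2003), 1597--1604.

\bibitem{lsu} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monographs \textbf{23}, Amer. Math. Soc., 1968.

\bibitem{lo} E.M. Landis, O.A. Oleinik, \emph{Generalized analyticity and some related properties of solutions of elliptic and parabolic equations}, Russian Math. Surveys \textbf{29} (1974), no. 2, 195--212.

\bibitem{n} T.A. Nguyen, \emph{On a question of Landis and Oleinik}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2875--2899.

\bibitem{ph} K.D. Phung, \emph{Carleman commutator approach in logarithmic convexity for parabolic equations}, arXiv:1802.05949.

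\bibitem{p} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem{wz} J. Wu, L. Zhang, \emph{Landis--Oleinik conjecture in the exterior domain}, arXiv:1509.08904.
\end{thebibliography}
\end{document}
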